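# Skew-symmetric distributions and Fisher information: The orders of singularity in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin and Ley [*Bernoulli* **20** (2014) 1432–1453] showed that Fisher singularity in smooth univariate skew-symmetric families leads to the rate $n^{1/4}$, $n^{1/6}$ or $n^{1/8}$ for skewness, the last two requiring a Gaussian kernel. We treat observations and skewness parameters of any dimension. The rate is never worse than $n^{1/8}$, and never worse than $n^{1/4}$ unless the kernel has an independent Gaussian component. These bounds need no smoothness or moments of the kernel, and only one derivative of the skewing function. For location, they hold even when the skewing function is completely unknown. In smooth families, we characterize double and triple singularities and determine all the optimal rates that can occur: they are the rates $n^{1/(2s)}$ with $s=1$, $s=2$, or $s$ any rational number in $[3,4]$. The rate $n^{1/7}$, for instance, occurs in dimension two.

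## 1. Introduction

A $k$-variate *skew-symmetric* distribution (Azzalini and Capitanio [4]; Wang, Boyer and Genton [19]) is a law $P_{\mu,S,\pi}$ with density

$$x\mapsto 2|\det S|^{-1}f\big(S^{-1}(x-\mu)\big)\,\pi\big(S^{-1}(x-\mu)\big),\qquad x\in\mathbb R^k,\tag{1.1}$$

where

(a) $\mu\in\mathbb R^k$ is a location and $S$ an invertible matrix, usually the symmetric root of a scatter matrix;

(b) the *kernel* $f$ is a probability density with $f(-z)=f(z)>0$;

(c) the *skewing function* $\pi:\mathbb R^k\to[0,1]$ is measurable, with $\pi(z)+\pi(-z)=1$.

A parametric family $P_{\mu,S,\delta}$ is obtained by taking $\pi=\Pi(\cdot,\delta)$, with $\delta\in\mathbb R^q$ and $\Pi(\cdot,0)=1/2$.

Azzalini [3] noticed that the skew-normal family has singular Fisher information at $\delta=0$. The families sharing this defect were identified, in any dimension, by Ley and Paindaveine [12] and Hallin and Ley [9]; see Schutte, Loizidou and Laheurte [16] for a recent analogue on the torus. The rank of the information matrix, however, does not determine consistency rates. Building on Rotnitzky *et al.* [15], Hallin and Ley [10] obtained those rates for $k=q=1$. Their Theorems 3.1 and 4.1 characterize *simple*, *double* and *triple* singularities (rates $n^{1/4}$, $n^{1/6}$, $n^{1/8}$) and exclude quadruple ones. They assume a differentiable kernel with finite information, up to four derivatives of $\Pi$ in $(z,\delta)$, and the vanishing at $\delta=0$ of the even-order $\delta$-derivatives of $\Pi$. The other higher-order results we know of concern particular models, such as the multivariate skew-normal (Arellano-Valle and Azzalini [2]; Amengual, Bei and Sentana [1]) and skew-normal mixtures (Ho and Nguyen [11]).

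This paper deals with general $k$, $q$ and $f$.

- Theorem 2.1 is a sharp inequality for the distance between (1.1) and a symmetric member of the family. It holds for every kernel, uniformly over all skewing functions.
- Theorems 3.1 and 3.2 exclude quadruple singularities under a first-order assumption on $\Pi$ alone. They provide estimators and a test achieving the rate $n^{1/8}$, or $n^{1/4}$ if $f$ has no independent Gaussian component.
- Theorems 4.1 and 4.2 classify smooth families and list all possible rates.

Three phenomena absent from [10] appear. Non-Gaussian kernels can be triply singular, the order of a singularity can depend on the scatter matrix, and that order can be fractional.

Several ingredients come from earlier work. The law of an even function of a skew-symmetric vector does not depend on $\pi$ [4, 19], a fact used for semiparametric estimation in [5, 13]. The optimal skewing function in (2.3) is that of Pozza, Durante and Szabo [14]. Section 2.2 adapts the description of stationary laws of linear diffusions by Zakai and Snyders [21]. For Gaussian $f$, the fourth power in Section 2.3 is familiar from normal mixtures with unknown variance [7, 20]. Deriving rates from distance inequalities and polynomial systems is in the spirit of [11].

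Section 2 establishes the basic inequality, and Section 3 draws its inferential consequences. The classification is in Section 4, followed by examples in Section 5 and remarks in Section 6. Three technical proofs are given in the Appendix.

## 2. The distance to symmetry

Nothing beyond (a)–(c) is assumed in this section. Throughout, $Z$ has density $f$ and characteristic function $\chi$, and $\varepsilon$ is an independent fair random sign. Functions inside an expectation are evaluated at $Z$ unless otherwise indicated. We write $|\cdot|$ for Euclidean and Frobenius norms and $\partial_v=v'\nabla$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants.

A *test function* is an element of $C_c^\infty$. We repeatedly use two elementary facts. On a finite-dimensional space of locally $f$-integrable functions, every linear form can be written $\xi\mapsto E[h\xi]$ with $h$ a test function, which can be taken odd if the $\xi$'s are. Also, a finite-dimensional space of distributions is closed under convergence against test functions.

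### 2.1. Eliminating the skewing function

Let $H$ be the Hellinger distance, that is, the $L^2$ distance between root densities. Let

$$d(P,Q):=\sup\{|P(F)-Q(F)|:\ F\text{ a half-space}\}.$$

Both distances are affine-invariant, and $d\le H$. For every test function $h$ (Appendix A.1),

$$\Big|\int h\,\mathrm d(P-Q)\Big|\le C_h\,d(P,Q).\tag{2.1}$$

Fix a symmetric member $P_0:=P_{\mu_0,S_0,1/2}$, and put

$$m:=S_0^{-1}(\mu-\mu_0),\qquad A=I+B:=S_0^{-1}S,\qquad w:=2\pi-1 .$$

The function $w$ is odd. The map $x\mapsto S^{-1}(x-\mu)$ sends $P_{\mu,S,\pi}$ to the density $f(1+w)$. It sends $P_0$ to the law of $A^{-1}(Z-m)$, with density $g(z)=g_{m,A}(z):=|\det A|f(m+Az)$. The even parts of these two densities are $f$ and the density $\bar g$ of $A^{-1}(Z+\varepsilon m)$. Since the reflection of a half-space is a half-space,

$$d(P_{\mu,S,\pi},P_0)\ge D(m,A):=d\big(\mathcal L(AZ),\mathcal L(Z+\varepsilon m)\big).\tag{2.2}$$

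Conversely, $\pi^*:=g/(2\bar g)$ is a skewing function, and $\int2\pi^*(\sqrt f-\sqrt{\bar g})^2=\int(\sqrt f-\sqrt{\bar g})^2$. Hence

$$H(P_{\mu,S,\pi^*},P_0)=H\big(\mathcal L(AZ),\mathcal L(Z+\varepsilon m)\big).\tag{2.3}$$

Let $\Gamma$ be the set of matrices $O$ such that $OZ$ has the law of $Z$. Appendix A.2 shows that $\Gamma$ is a compact group and that

$$D(m_n,A_n)\to0\quad\Longrightarrow\quad m_n\to0\ \text{ and }\ \operatorname{dist}(A_n,\Gamma)\to0.\tag{2.4}$$

As $D(m,AO)=D(m,A)$ for $O\in\Gamma$, we may assume, when bounding $D$ from below, that $A$ is *reduced*: $|A-I|\le|AO-I|$ for all $O\in\Gamma$. Then $D\to0$ forces $(m,B)\to0$.

### 2.2. Second order: Gaussian splittings

For a test function $h$ and small $(m,B)$, Taylor's formula gives

$$Eh(Z+BZ)-Eh(Z+\varepsilon m)=L_h(m,B)+M_h(m,B)+O(|B|^3+|m|^6),\tag{2.5}$$

where

$$L_h(m,B):=E[\nabla h'BZ]-\tfrac12E[\partial_m^2h],\qquad M_h(m,B):=\tfrac12E[(BZ)'\nabla^2h\,BZ]-\tfrac1{24}E[\partial_m^4h].$$

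No moments are needed, because $h$ has compact support. By (2.1), the left-hand side of (2.5) is $O(D)$.

Call $(v,B)$ a *null pair* if $L_h(v,B)=0$ for all $h$. Call $\mathbb R^k=V\oplus W$ a *Gaussian splitting* if the corresponding components $Z_V$ and $Z_W$ of $Z$ are independent and $Z_V$ is Gaussian. Such splittings are studied in non-Gaussian subspace analysis [17]. We show that every null pair produces one.

For a null pair, Fourier transformation yields $(B't)'\nabla\chi(t)=-\frac12(v't)^2\chi(t)$ in the sense of distributions. Put

$$\Omega_\tau:=\int_0^\tau e^{-aB}vv'e^{-aB'}\,\mathrm da .$$

The continuous function $(\tau,t)\mapsto\chi(e^{-\tau B'}t)\exp(-t'\Omega_\tau t/2)$ then has zero distributional derivative in $\tau$. Therefore

$$\chi(t)=\chi(e^{-\tau B'}t)\exp(-t'\Omega_\tau t/2),\qquad\tau\in\mathbb R,\ t\in\mathbb R^k.\tag{2.6}$$

In particular, *if $v=0$, then $e^{\tau B}\in\Gamma$ for all $\tau$.*

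For small $t$ and $\tau\ge0$, (2.6) gives $|\chi(e^{-\tau B'}t)|\ge|\chi(t)|>0$. By the Riemann–Lebesgue lemma, $\{e^{-\tau B}:\tau\ge0\}$ is bounded. Hence $\mathbb R^k=V\oplus W$, where $V$ and $W$ are the spectral subspaces of $B$ for the eigenvalues with positive and with zero real part, and the latter eigenvalues are semisimple. Along some sequence $\tau_n\to\infty$, the matrices $e^{-\tau_nB}$ thus converge to the projection $J$ onto $W$ along $V$.

If $t\perp V$ is small, then $J't=t$, and (2.6) gives $t'\Omega_{\tau_n}t\to0$. Since $t'\Omega_\tau t$ is nondecreasing in $\tau$, it vanishes for $\tau\ge0$, so $v't=0$. Thus $v\in V$, and $\Omega_\tau$ converges to a matrix $\Omega$ with range in $V$ satisfying $B\Omega+\Omega B'=vv'$. In the limit, (2.6) reads

$$\chi(t)=\chi(J't)\exp(-t'\Omega t/2).$$

Consequently, *$V\oplus W$ is a $B$-invariant Gaussian splitting, with $v\in V$ and $Z_V\sim N(0,\Omega)$.*

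Given a Gaussian splitting, *adapted coordinates* are linear coordinates $z=(x,y)$ along $V\oplus W$ in which $Z=(X,Y)$ with $X$ standard normal. In such coordinates, the restriction $B_V$ of $B$ to $V$ satisfies

$$B_V+B_V'=vv'.\tag{2.7}$$

A first consequence is that, for reduced $A$ and small $D$,

$$|B|\lesssim D+|m|^2.\tag{2.8}$$

Otherwise, there is a sequence with $D_n\to0$, $D_n+|m_n|^2=o(|B_n|)$ and $B_n/|B_n|\to B_*$. By (2.5), $(0,B_*)$ is a null pair, so $O_n:=e^{-|B_n|B_*}\in\Gamma$. But $|A_nO_n-I|=o(|B_n|)$, which contradicts the fact that $A_n$ is reduced.

### 2.3. Fourth order: A term that never cancels

We claim that, for small $D$,

$$|m|^4\lesssim D.\tag{2.9}$$

Suppose instead that $r_n:=|m_n|\to0$ and $D_n=o(r_n^4)$, with $A_n$ reduced. By (2.8), we may assume that $m_n/r_n\to v\ne0$ and $B_n/r_n^2\to B_*$. By (2.5), $(v,B_*)$ is a null pair. Take coordinates adapted to its splitting, and let $B_V$ be the restriction of $B_*$ to $V$.

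Choose a test function $h(x,y)=h_1(x)h_2(y)$ such that

$$Eh_2(Y)=1,\qquad E[h_1(X)(v'X)^4]=1,\qquad E[h_1(X)p(X)]=0$$

for all polynomials $p$ of degree at most three. (Omit $h_2$ if $W=\{0\}$.) For multi-indices $\alpha$ and $\beta$, Gaussian integration by parts gives

$$E[X^\alpha\partial^\beta h_1(X)]=\begin{cases}0,&|\alpha|+|\beta|\le3,\\ E[X^{\alpha+\beta}h_1(X)],&|\alpha|+|\beta|=4.\end{cases}$$

By independence of $X$ and $Y$, it follows that $L_h(m,B)=0$ for *all* $(m,B)$. Using (2.7), it also follows that

$$M_h(v,B_*)=\tfrac12E[h_1(X)(X'B_VX)^2]-\tfrac1{24}E[h_1(X)(v'X)^4]=\tfrac18-\tfrac1{24}=\tfrac1{12}.$$

Dividing (2.5) by $r_n^4$ and passing to the limit yields $0=1/12$. This proves (2.9).

### 2.4. The non-Gaussian directions

Let $G\oplus N$ be a Gaussian splitting with $\dim G$ maximal; possibly $G=\{0\}$. Suppose that $N\ne\{0\}$. In adapted coordinates, choose a test function $h_1$ with $E[h_1(X)p(X)]=E[p(X)]$ for all polynomials $p$ of degree at most two. For $h=h_1h_2$, integration by parts gives

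$$L_h(m,B)=E[\nabla h_2(Y)'B_{NN}Y]-\tfrac12E[\partial^2_{m_N}h_2(Y)],$$

where $B_{NN}$ is the $(N,N)$ block of $B$. By (2.8) and (2.9), $|B|^2+|m|^4\lesssim D$. Hence, by (2.5), the displayed expression is $O(D)$.

Suppose that $D=o(|m_N|^2)$ along a sequence with $D\to0$ and $m_N/|m_N|\to b$. The functional $h_2\mapsto\frac12E[\partial_b^2h_2(Y)]$ is then a limit of functionals $h_2\mapsto E[\nabla h_2(Y)'UY]$, with $U$ a matrix. These form a finite-dimensional space, so the limit is one of them. Thus $Y$ has a null pair $(b,U)$ with $b\ne0$, hence a nontrivial independent Gaussian component. This contradicts the maximality of $G$. Therefore $|m_N|^2\lesssim D$ for small $D$.

Together with (2.2) and (2.9), this proves part (i) of the following theorem, which is trivial when $D$ is bounded away from zero. Part (ii) follows from (2.3) and the construction in Appendix A.3.

**Theorem 2.1.** *Let $f$ be any kernel, and put $\omega(m):=\min\{1,\ |m|^4+\operatorname{dist}(m,G)^2\}$, where $m=S_0^{-1}(\mu-\mu_0)$. There are constants $c,C>0$, depending only on $f$, with the following properties.*

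*(i) For all $\mu,\mu_0$, all invertible $S,S_0$ and all skewing functions $\pi$,*

$$d(P_{\mu,S,\pi},P_0)\ge c\,\omega(m).$$

*(ii) If $m\in G$, then $\inf_{S,\pi}H(P_{\mu,S,\pi},P_0)\le C\omega(m)$. The same holds for all $m$ if $f^{1/2}$ and $f^{1/4}$ belong to the Sobolev spaces $W^{2,2}$ and $W^{1,4}$, respectively.*

Applying (i) and (ii) to two maximal splittings shows that $G$ is unique.

## 3. Absence of quadruple singularities

### 3.1. From location to skewness

For a parametric family, write $w(\delta):=2\Pi(\cdot,\delta)-1$.

**Assumption (A1).** On every compact set, $w(\delta)=2\delta'\psi+o(|\delta|)$ in $L^1(f(z)\mathrm dz)$, where the $q$ components of $\psi$ are linearly independent.

Some nondegeneracy is indispensable, since one could replace $\delta$ with a power of $\delta$. In the singular families of [10], it is automatic, because the location score is a multiple of $\psi$.

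For a test function $h$, define

$$e(h):=\int h\,[f(1+w(\delta))-g_{m,A}]=E[h(1+w(\delta))]-Eh(A^{-1}(Z-m)).\tag{3.1}$$

Abbreviate $d(P_{\mu,S,\delta},P_0)$ to $d$. By (2.1), $|e(h)|\le C_hd$.

Choose odd test functions $h_1,\dots,h_q$ with $2E[h_i\psi_j]=1_{\{i=j\}}$. Then $E[h_iw(\delta)]=\delta_i+o(|\delta|)$. When $d$ is small, $A^{-1}$ is bounded by (2.4). Since $Eh_i(Z)=Eh_i(A^{-1}Z)=0$, (3.1) gives $E[h_iw(\delta)]=O(d+|m|)$. Hence, for small $d$ and $\delta$,

$$|\delta|\lesssim d+|m|.\tag{3.2}$$

Combining this with Theorem 2.1(i) gives the next result.

**Theorem 3.1.** *Let $f$ be any kernel and let (A1) hold. Put $\kappa=2$ if $G=\{0\}$ and $\kappa=4$ otherwise. There are $c,r_0>0$ such that*

$$d(P_{\mu,S,\delta},P_{\mu_0,S_0,0})\ge c\,|\delta|^\kappa$$

*for all $|\delta|\le r_0$, all $\mu,\mu_0$ and all invertible $S,S_0$.*

For every kernel with $G\ne\{0\}$, the exponent 4 is attained by the logistic skewing function $w(\delta)=\tanh(\delta'z)$; see Appendix A.3.

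### 3.2. Estimators and tests

Let $\mathbb P_n$ be the empirical law of $n$ independent observations from a law $P^{(n)}$. Half-spaces form a Vapnik–Chervonenkis class, so

$$E\,d(\mathbb P_n,P^{(n)})\le Kn^{-1/2},$$

with $K$ depending only on $k$ (van der Vaart and Wellner [18], Theorems 2.6.7 and 2.14.1).

We use minimum distance estimation, as in Donoho and Liu [8]. Given a model containing $P_0$, let $\hat P$ minimize $d(\mathbb P_n,\cdot)$ over the model to within $n^{-1/2}$. Choosing $\hat P$ in a countable subset that is dense in total variation ensures measurability. Then

$$d(\hat P,P_0)\le2d(\mathbb P_n,P_0)+n^{-1/2}.$$

Consider also the test that rejects $\delta=0$ when

$$\inf_{\mu_0,S_0}d(\mathbb P_n,P_{\mu_0,S_0,0})>K/(\alpha\sqrt n).$$

It has level $\alpha$ by Markov's inequality. Under $P^{(n)}=P_{\mu,S,\delta}$ with $|\delta|\le r_0$, its statistic is at least $c|\delta|^\kappa-d(\mathbb P_n,P^{(n)})$. Theorems 2.1 and 3.1 therefore yield the following.

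**Theorem 3.2.** *Let $f$ be any kernel. In (i) and (ii), assume that $d(P^{(n)},P_0)=O(n^{-1/2})$.*

*(i) If the minimization is over all $(\mu,S,\pi)$, then*

$$\hat\mu-\mu_0=O_P(n^{-1/8})\quad\text{and}\quad\operatorname{dist}(\hat\mu-\mu_0,S_0G)=O_P(n^{-1/4}).$$

*(ii) Under (A1), if the minimization is over all $(\mu,S,\delta)$ with $|\delta|\le r_0$, then $\hat\delta=O_P(n^{-1/(2\kappa)})$.*

*(iii) Under (A1), the power of the test tends to one, uniformly in $(\mu,S)$, whenever $|\delta_n|\le r_0$ and $n^{1/(2\kappa)}|\delta_n|\to\infty$.*

Optimality of a rate is understood over such $n^{-1/2}$-neighbourhoods of $P_0$, and follows from Le Cam's two-point argument. If $H(P,P_0)\le1/(2\sqrt n)$, the two $n$-sample laws are within $1/2$ in total variation. Under one of them, any estimator then errs by at least half the distance between the parameters, with probability at least $1/4$.

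By Theorem 2.1(ii), the first rate in (i) is thus optimal when $G\ne\{0\}$. The second is optimal when $G\ne\mathbb R^k$ and the Sobolev conditions hold.

## 4. Simple, double, triple and fractional singularities

### 4.1. The order of a singularity

We now adopt the parametrization of [9]: $S$ and $S_0$ are symmetric positive definite, and $S_0$ is fixed. Then $B$ belongs to

$$\mathcal B:=\{B:\ S_0B\text{ is symmetric}\},$$

the space of self-adjoint maps for the inner product $x'S_0y$.

In this setting, $D\to0$ implies $A\to I$. Indeed, a limit point of $A$ lies in the compact group $\Gamma$ and is diagonalizable with nonnegative eigenvalues, so it equals $I$. Inequality (2.8) also remains valid without reducing $A$. In its proof, $B_*\in\mathcal B$ would be nonzero and diagonalizable over $\mathbb R$, so $\{e^{\tau B_*}\}$ could not be bounded.

Put $\theta:=(m,B,\delta)$. Under (A1), it follows from (2.8), (2.9) and (3.2) that, for small $d$ and $\delta$,

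$$|\theta|^4\lesssim R:=|\delta|^4+|m|^4+|B|^2\lesssim d.\tag{4.1}$$

Exact rates require smoothness in quadratic mean.

**Assumption (A1$^+$).** Assumption (A1) holds. Moreover, near the origin, the $L^2(\mathbb R^k)$-valued maps

$$\delta\mapsto\sqrt{f(1+w(\delta))}\qquad\text{and}\qquad(m,B)\mapsto\sqrt{g_{m,I+B}},\quad B\in\mathcal B,$$

are polynomials of degree at most three, up to remainders $O(|\delta|^4)$ and $O(|(m,B)|^4)$.

Under this assumption,

$$\xi_\theta:=\sqrt{f(1+w(\delta))}-\sqrt{g_{m,I+B}}=T(\theta)+O(|\theta|^4),$$

where $T$ is a polynomial with values in a finite-dimensional subspace of $L^2$, and $T(0)=0$. The sum of the two root densities tends to $2\sqrt f$ in $L^2$. Hence

$$e(h)=2\int h\sqrt f\,T(\theta)+o(\|T(\theta)\|)+O(|\theta|^4).$$

Choose finitely many test functions $h_j$ such that the forms $\xi\mapsto\int h_j\sqrt f\,\xi$ separate the points of that subspace. Writing $H=\|\xi_\theta\|$ and using (4.1), we obtain, near $\theta=0$,

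$$H\lesssim\|T(\theta)\|+|\theta|^4\lesssim\sum_j|e(h_j)|+|\theta|^4\lesssim d\le H.\tag{4.2}$$

All these quantities are thus equivalent. Define

$$\rho(r):=\inf\{H(P_{\mu,S,\delta},P_0):\ \mu,\ S,\ |\delta|=r\}.$$

Taking $(m,B)=0$ shows that $\rho(r)=O(r)$. For small $r$, the infimum can therefore be restricted to a fixed small closed ball in $(m,B)$. By (4.2), $\rho(r)$ is equivalent to the minimum of $\|T(\theta)\|+|\theta|^4$ over that ball and $|\delta|=r$.

This minimum is a positive semialgebraic function of $r$, by the Tarski–Seidenberg theorem. Any such function is asymptotic, as $r\downarrow0$, to $cr^s$ with $c>0$ and $s$ rational (Puiseux expansion; see [6]). In view of (4.1),

$$\rho(r)\asymp r^s\qquad\text{for some }s\in\mathbb Q\cap[1,4].\tag{4.3}$$

We call $s$ the *order* of the family at $S_0$. By (4.2) and Theorem 3.1, $d\gtrsim|\delta|^s$ for $|\delta|\le r_0$. Section 3.2 then shows that the minimum distance estimator of $\delta$, computed over symmetric positive definite $S$, has rate $n^{1/(2s)}$, and that this rate is optimal. Simple, double and triple singularities correspond to $s=2,3,4$.

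### 4.2. Characterization: Three successive cancellations

Squaring the expansions in (A1$^+$) shows that $\nabla f\in L^1$ and that, in $L^1(f(z)\mathrm dz)$,

$$w(\delta)=w_1(\delta)+w_2(\delta)+w_3(\delta)+O(|\delta|^4).$$

Here $w_j(\delta)$ is an odd function of $z$, and a homogeneous polynomial of degree $j$ in $\delta$. The condition on even-order derivatives in [10] implies $w_2\equiv0$. With $\varphi_f:=-\nabla f/f$, let

$$\mathcal M:=\{w_1(a)+b'\varphi_f:\ a\in\mathbb R^q,\ b\in\mathbb R^k\}$$

be the span of the skewness and location scores. Consider the following conditions on $u\in\mathbb R^q\setminus\{0\}$ and $v\in\mathbb R^k$.

**(C1)** $w_1(u)+v'\varphi_f=0$ almost everywhere.

**(C2)** $w_2(u)\in\mathcal M$, and $v\in V$ for some Gaussian splitting $V\oplus W$ that is orthogonal for $x'S_0y$.

**(C3)** $w_3(u)+\frac13w_1(u)^3\in\mathcal M$.

Condition (C1) is the collinearity of scores studied in [9].

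The second half of (C2) holds if and only if $(v,B_*)$ is a null pair for some $B_*\in\mathcal B$. Indeed, for such a pair, the splitting of Section 2.2 consists of the range and the kernel of $B_*$, which are $S_0$-orthogonal. Conversely, take $S_0$-orthonormal coordinates along the splitting, and let $\Omega$ be the covariance of $Z_V$. The Lyapunov equation $B_*\Omega+\Omega B_*=vv'$ has a symmetric solution on $V$. Extended by zero on $W$, it gives a null pair by Gaussian integration by parts.

Next, $Eh(A^{-1}(Z-m))$ is smooth in $(m,B)$ near zero. It is even in $m$ for even $h$, and odd in $m$ for odd $h$. Expanding (3.1) gives

$$e(h)=L_h(m,B)+O(R)\qquad(h\text{ even}),\tag{4.4}$$

$$e(h)=E\big[h\{w_1(\delta)+m'\varphi_f+w_2(\delta)+w_3(\delta)\}\big]-Q_h(m,B)+O(R)\qquad(h\text{ odd}).\tag{4.5}$$

Here $Q_h(m,B)$ is the coefficient of $t^3$ in $\int h\,g_{tm,I+t^2B}$. It is the sum of a bilinear form in $(m,B)$ and a cubic form in $m$.

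We compute it for a null pair $(v,B_*)$ with $B_*\in\mathcal B$. In adapted coordinates, let $\ell:=v'x=v'\varphi_f$. Since $B_*$ vanishes on $W$, (2.7) gives, locally uniformly in $z$,

$$\log\frac{g_{tv,I+t^2B_*}}f=-t\ell-\frac{t^2\ell^2}2-t^3v'B_Vx+O(t^4).$$

Exponentiating,

$$Q_h(v,B_*)=E\big[h\{\ell^3/3-v'B_VX\}\big].\tag{4.6}$$

The linear function $v'B_Vx$ is a location score, so it belongs to $\mathcal M$.

*Necessity.* Take a sequence $\theta\to0$ with $|\delta|=r$ and $d=O(r^s)$. Then $R$ and every $e(h)$ are $O(r^s)$.

If $s>1$, (4.5) gives $E[h\{w_1(\delta)+m'\varphi_f\}]=o(r+|m|)$. The components of $\varphi_f$ are linearly independent, since a density cannot be invariant along a direction. Hence $m=O(r)$. Along a subsequence, $(\delta,m)/r\to(u,v)$, and (C1) holds.

If $s>2$, (2.8) allows us to assume also that $B/r^2\to B_*\in\mathcal B$. By (4.4), $(v,B_*)$ is a null pair, as $L_h$ vanishes identically for odd $h$. Dividing (4.5) by $r^2$ shows that $-w_2(u)$ is a limit, against test functions, of elements of $\mathcal M$. So (C2) holds.

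If $s>3$ and $w_2\equiv0$, divide (4.5) by $r^3$. The same argument, with (4.6) and $\ell=-w_1(u)$, gives (C3).

*Sufficiency.* Under (C1), the path $\theta=(tv,0,tu)$ has $e(h)=O(t^2)$ for all $h$.

If (C2) holds too, take a null pair $(v,B_*)$ with $B_*\in\mathcal B$, and $(a,b)$ with $w_1(a)+b'\varphi_f=-w_2(u)$. By (4.4) and (4.5), $e(h)=O(t^3)$ along

$$\theta=(tv+t^2b,\ t^2B_*,\ tu+t^2a).$$

If moreover $w_2\equiv0$ and (C3) holds, choose instead $(a,b)$ with

$$w_1(a)+b'\varphi_f=-w_3(u)-\tfrac13w_1(u)^3-v'B_Vx.$$

By (4.4)–(4.6), $e(h)=O(t^4)$ along $\theta=(tv+t^3b,\ t^2B_*,\ tu+t^3a)$.

By (4.2), these three paths give $s\ge2$, $s\ge3$ and $s\ge4$, respectively. We have proved the following theorem.

**Theorem 4.1.** *Under (A1$^+$), the optimal rate for $\delta$ at $P_0$ is $n^{1/(2s)}$ for a rational number $s\in[1,4]$. Moreover:*

*(i) $s\ge2$ if some pair $(u,v)$ satisfies (C1), and $s=1$ otherwise;*

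*(ii) $s\ge3$ if some pair satisfies (C1) and (C2), and $s\le2$ otherwise;*

*(iii) when $w_2\equiv0$, $s=4$ if some pair satisfies (C1)–(C3), and $s\le3$ otherwise.*

*In particular, $s\in\{1,2,3,4\}$ when $w_2\equiv0$.*

For $k=q=1$ and $w_2\equiv0$, conditions (C1) and (C2) say that $f$ is Gaussian and $\psi(z)=z/a$ for some $a\neq0$. Condition (C3) then says that $\partial_\delta^3\Pi(z,0)+8z^3/a^3$ is linear. These are the conditions found in [10].

### 4.3. Fractional singularities

Theorem 4.1 leaves room for orders strictly between 3 and 4. We now show that all rational ones occur.

Fix integers $1\le j<k$. Take $q=k$, $S_0=I$ and the standard Gaussian kernel $\phi_k$. Write $\delta=(\delta_0,\dots,\delta_{k-1})'$ and set $\delta_k:=\delta_0^2$. Let $p(\delta)=(p_l(\delta))_l$ list the $2k-1$ polynomials

$$\delta_i^2-\delta_{i-1}\delta_{i+1},\quad\ \delta_0\delta_{i+1}-\delta_1\delta_i\quad(1\le i\le k-1),\qquad\text{and}\qquad\delta_0^2\delta_j.$$

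All their terms have degree two or three. Consider the skewing function given by

$$w(\delta)=\tanh\Big(\delta'z+\sum_{l=1}^{2k-1}p_l(\delta)\sin(lz_1)\Big).\tag{4.7}$$

Assumption (A1$^+$) holds, because $\sqrt{1+\tanh}$ has bounded derivatives of all orders. We have

$$w_1=\delta'z,\qquad w_2+w_3=-\tfrac13(\delta'z)^3+\sum_lp_l(\delta)\sin(lz_1).$$

For each $l$, choose an odd test function $h$ that is orthogonal in $L^2(\phi_k)$ to all polynomials of degree at most three, with $E[h\sin(l'Z_1)]=1_{\{l'=l\}}$ for $1\le l'\le 2k-1$. The coefficient of $t^3$ in $g_{tm,I+t^2B}/\phi_k$ is such a polynomial, so $Q_h\equiv0$. Thus (4.5) reads $e(h)=p_l(\delta)+O(R)$, and (4.1) gives $|p(\delta)|+|\delta|^4\lesssim d$.

Conversely, take $m=-\delta+|\delta|^2\delta/2$ and $B=mm'/2$, which form a null pair. By (4.4)–(4.6), $e(h)=O(|p(\delta)|+|\delta|^4)$ for all $h$. Hence, by (4.2),

$$\rho(r)\asymp r^4+\min_{|\delta|=r}|p(\delta)|.$$

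On the curve $\delta_i=\tau^{k+i}$, $\tau\downarrow0$, we have $r\sim\tau^k$. All the polynomials vanish there except the last, which equals $\tau^{3k+j}$. So the minimum is $O(r^{3+j/k})$.

For the reverse bound, it suffices to consider sequences with $r=|\delta|\to0$ and $p(\delta)=o(r^3)$. Any limit point $u$ of $\delta/r$ satisfies $u_i^2=u_{i-1}u_{i+1}$, with $u_k=0$. Hence $u_{k-1}=\dots=u_1=0$, so that $|\delta_0|\sim r$ and $\tau:=\delta_1/\delta_0\to0$.

The second group of polynomials gives $\delta_{i+1}=\tau\delta_i+o(r^2)$. Therefore $\delta_i=\tau^i\delta_0+o(r^2)$ for $i\le k$. For $i=k$, this yields $|\tau|^k\sim r$. For $i=j$, it then yields $|\delta_j|\sim r^{1+j/k}$. Thus $|\delta_0^2\delta_j|\sim r^{3+j/k}$, and the family (4.7) has order $s=3+j/k$.

The four integer orders are realized in Section 5.1. Together with Theorem 4.1, this gives the complete list.

**Theorem 4.2.** *As the dimensions vary, the set of orders of skew-symmetric families satisfying (A1$^+$) is exactly*

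$$\{1,2\}\cup\big(\mathbb Q\cap[3,4]\big).$$

*Each of these values occurs with a Gaussian kernel and $q=k$.*

The choice $k=2$, $j=1$ gives $s=7/2$, that is, the rate $n^{1/7}$.

## 5. Examples

The expansions in (A1$^+$) follow from Taylor's formula when $\sqrt f$ is a Schwartz function and $\Pi=F(a(z,\delta))$, where $\sqrt F$ has four bounded derivatives and $a$ is a polynomial in $\delta$ whose coefficients grow at most polynomially in $z$. This covers Sections 5.1 and 5.2.

### 5.1. Gaussian kernels

For $k=1$, the choice $w=\tanh(\delta\sin z)$ violates (C1), so $s=1$. The choice $w=\tanh(\delta z+\delta^2\sin z)$ satisfies (C1) but not (C2), so $s=2$.

In any dimension, let $\Pi=F(\delta'z)$, with $F$ as above and $F'(0)\ne0$. Then $w_2\equiv0$, and (C1) and (C2) can be satisfied for every $u$. The space $\mathcal M$ consists of the linear functions, and

$$w_3(u)+\tfrac13w_1(u)^3=\tfrac13\{F'''(0)+8F'(0)^3\}(u'z)^3 .$$

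Hence $s=3$ for the multivariate skew-normal family and $s=4$ for logistic $F$, at every $S_0$.

### 5.2. A triple singularity with a non-Gaussian kernel

Let $Z_1$ be standard normal and $Z_2$ an independent standard logistic variable, and take $w=\tanh(\delta'z)$. As $\varphi_f(z)=(z_1,\tanh(z_2/2))'$, condition (C1) holds exactly when $v=-u$ lies on the first axis.

The only Gaussian splitting with $v\in V$ is the one along the coordinate axes, because $Z_1-cZ_2$ is independent of $Z_2$ only for $c=0$. Finally, $w_2\equiv0$ and $w_3=-w_1^3/3$. The rate is therefore $n^{1/8}$ when $S_0$ is diagonal, and $n^{1/4}$ at every other $S_0$.

### 5.3. Spherical kernels

A spherical law is determined by any one of its one-dimensional projections. A non-Gaussian spherical kernel thus has $G=\{0\}$. By Theorem 3.2, the rate $n^{1/4}$ is achieved for every skewing function satisfying (A1). This includes Cauchy kernels, discontinuous kernels, and kernels with infinite Fisher information.

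## 6. Some concluding remarks

In [10], the absence of quadruple singularities is attributed to the vanishing of $\partial_\delta^4\Pi$ at zero. Section 2 shows that this property is not needed. Skewing cannot alter the even part of a density, and no linear transformation of $Z$ can imitate $Z+\varepsilon m$ with an error smaller than order $|m|^4$. What the condition on even-order derivatives does exclude is the fractional orders.

As in [10], the kernel is known and the rates are rates at symmetry. They hold over $n^{-1/2}$-neighbourhoods of $P_0$; uniformity over a fixed neighbourhood of $\delta=0$ is not claimed. Assumption (A1$^+$), which is needed only for exact orders, is a quadratic-mean condition and is not implied by the pointwise assumptions of [10].

Finally, the positivity of $f$, also assumed in [9, 10], cannot simply be removed from Theorem 2.1. The uniform law on $[-1,1]$ is a skewed version of the uniform law on $[-1,3]$.

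## Appendix: Three technical proofs

### A.1. Proof of (2.1)

Fourier inversion in polar coordinates gives

$$h(x)=\int_{|u|=1}\gamma_u(u'x)\,\mathrm du,\qquad\gamma_u(a):=c_k\int_{\mathbb R}\hat h(ru)|r|^{k-1}e^{ira}\,\mathrm dr .$$

The function $r\mapsto r|r|^{k-1}\hat h(ru)$ and its derivative are bounded in $L^2(\mathbb R)$, uniformly in $u$. By Plancherel's theorem, so is $(1+|a|)\gamma_u'(a)$. The Cauchy–Schwarz inequality then gives $\sup_u\|\gamma_u'\|_1<\infty$. Integration by parts yields

$$\Big|\int\gamma_u(u'x)\,\mathrm d(P-Q)(x)\Big|\le\|\gamma_u'\|_1\,d(P,Q),$$

and it remains to integrate over $u$. ∎

### A.2. Proof of (2.4)

If $(b_n'Z)$ is tight, then $(b_n)$ is bounded. Otherwise, a limit point $b$ of $b_n/|b_n|$ would satisfy $b'Z=0$ almost surely. It follows that the closed set $\Gamma$ is compact. Its elements are invertible because $Z$ has a density, so it is a group.

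Let $D(m_n,A_n)\to0$. Suppose that $|m_n|\to\infty$ along a subsequence, and put $c_n:=m_n/|m_n|^2$. Then $c_n'(Z+\varepsilon m_n)$ converges in law to $\varepsilon$, and hence so does $c_n'A_nZ$. By the preceding paragraph, $\varepsilon$ has the law of some $b'Z$, which is impossible.

So $(m_n)$ is bounded. Along any subsequence with $m_n\to m$, the Cramér–Wold device shows that $A_nZ\to Z+\varepsilon m$ in law. Thus $(A_n)$ is bounded. For each limit point $A$, the vector $AZ$ has the law of $Z+\varepsilon m$, and $A$ is invertible. It remains to show that $m=0$.

With $U:=(A')^{-1}$, iteration gives

$$\chi(t)=\chi(U^jt)\prod_{i=1}^j\cos(m'U^it),\qquad j\ge1.$$

Taking $t$ small and using the Riemann–Lebesgue lemma shows that the powers $U^j$ are bounded.

If $U$ had an eigenvalue of modulus less than one, $U^jt$ would tend to zero geometrically for some real $t\ne0$. Then $t'Z$ would have the law of the bounded variable $\sum_i\varepsilon_i\,m'U^it$, with independent signs $\varepsilon_i$. This contradicts $f>0$.

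Hence $U$ is diagonalizable over $\mathbb C$ with eigenvalues of modulus one, and $U^j\to I$ along some sequence $j\to\infty$. It follows that $|\chi(t)|\le|\chi(t)|\,|\cos(m'Ut)|$ for all $t$. Taking $t$ small gives $m=0$. ∎

### A.3. Proof of Theorem 2.1(ii)

Only small $m$ needs attention. Take coordinates adapted to $G\oplus N$, and rotate those of $G$ so that $m_G$ lies on the first axis. The other Gaussian coordinates will be left unchanged and can be omitted. Thus $Z=(X,Y)$ with $X\sim N(0,1)$, and $m=(t,b)$. (If $G=\{0\}$, omit $X$ and put $t=0$.) With $\sigma^2:=1+t^2$, let

$$A(x,y):=(\sigma x,\ y+t\sigma xb).$$

By (2.3), it suffices to bound the Hellinger distance between $AZ$ and $Z+\varepsilon m$ by a multiple of $t^4+|b|^2$.

*First coordinates.* The density of $X+\varepsilon t$ with respect to $N(0,\sigma^2)$ is

$$\Lambda(x)=\sigma\cosh(tx)\exp\{-t^2/2-t^2x^2/(2\sigma^2)\}.$$

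Since $0\le a^2/2-\log\cosh a\le a^4/12$, we have $|\log\Lambda|\le t^4(1+x^4)$ and $\log\Lambda\le t^4x^2/2$. Hence

$$|\Lambda-1|\le t^4(1+x^4)e^{t^4x^2/2},$$

and the Hellinger distance between the first coordinates is $O(t^4)$.

This settles the case $b=0$ without any smoothness. In that case $2\pi^*-1=-\tanh(t\sigma x)$, which also proves the assertion following Theorem 3.1.

*Conditional laws.* Let $\gamma^2$ be the density of $Y$, and put $\gamma_\pm:=\gamma(\cdot\mp b)$. Given that the first coordinate equals $x$, the two conditional root densities are $\gamma(\cdot-txb)$ and

$$\zeta:=\{\lambda\gamma_+^2+(1-\lambda)\gamma_-^2\}^{1/2},\qquad\text{where }2\lambda-1=\tanh(tx).$$

Let $\bar\gamma:=\lambda\gamma_++(1-\lambda)\gamma_-$. Then $\zeta^2-\bar\gamma^2=\lambda(1-\lambda)(\gamma_+-\gamma_-)^2$ and $\bar\gamma\ge\lambda(1-\lambda)(\gamma_++\gamma_-)$. Therefore

$$0\le\zeta-\bar\gamma\le\frac{(\gamma_+-\gamma_-)^2}{2(\gamma_++\gamma_-)}\le(\sqrt{\gamma_+}-\sqrt{\gamma_-})^2 .$$

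As $\sqrt\gamma\in W^{1,4}$, this gives $\|\zeta-\bar\gamma\|_2=O(|b|^2)$, uniformly in $x$. As $\gamma\in W^{2,2}$, we also have, in $L^2$,

$$\bar\gamma=\gamma-\tanh(tx)\,\partial_b\gamma+O(|b|^2),\qquad\gamma(\cdot-txb)=\gamma-tx\,\partial_b\gamma+O(t^2x^2|b|^2).$$

The conditional Hellinger distance is thus $O\{|b||tx|^3+|b|^2(1+t^2x^2)\}$. Integrating its square against $N(0,\sigma^2)$ and using the triangle inequality, we find that the total distance is

$$O(t^4+|b||t|^3+|b|^2)=O(t^4+|b|^2).\qquad∎$$
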